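\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Self-duality equations as coisotropic deformations.
Finite-dimensional algebras and tau function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coisotropic deformations of two families of finite-dimensional
commutative algebras, built from the minors of a matrix with two rows,
are studied. It is shown that their homogeneous deformations are in
one-to-one correspondence with anti-self-dual conformal structures
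carrying an instanton, and with Einstein--Weyl structures carrying a
monopole. Each such deformation is shown to have a tau function. In
terms of it the whole central system reduces to the associativity
conditions, and these are the WDVV equations. As a consequence two
algebras, of dimensions 40 and 65, serve all dispersionless equations
in three and four variables which have a quadric characteristic variety
and a nondegenerate Lax pair.
\end{abstract}

\section{Introduction: master equations and the central system.}
\label{sec_intro}

Dispersionless integrable equations in three and four variables are
usually recognized by their Lax pairs in vector fields. A basic example
is the second heavenly equation~\cite{Ple}
\begin{equation}
\label{heavenly}
\Theta_{23}-\Theta_{14}+\Theta_{11}\Theta_{22}-\Theta_{12}^{2}=0 ,
\end{equation}
where subscripts denote derivatives in $x_1,\dots,x_4$. It makes the
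vector fields
\begin{equation}
\label{heavenly_lax}
\begin{aligned}
\ell_1&=\partial_3-\Theta_{12}\partial_1+\Theta_{11}\partial_2
        +\lambda\partial_1,\\
\ell_2&=\partial_4-\Theta_{22}\partial_1+\Theta_{12}\partial_2
        +\lambda\partial_2
\end{aligned}
\end{equation}
commute for all $\lambda$, and its solutions define anti-self-dual
metrics. This link with geometry is general. Extending the results
of~\cite{FK1}, Calderbank and Kruglikov~\cite{CK} proved the following.
Suppose that a determined system in three or four variables has a bundle
of nonsingular quadrics as its characteristic variety, and is integrable
by a nondegenerate dispersionless Lax pair. Then on every solution the
conformal structure defined by the quadrics is Einstein--Weyl in
dimension three, and anti-self-dual, for a suitable orientation, in
dimension four. So these two geometric conditions are the master
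equations of the theory.

An algebraic view of dispersionless integrability was proposed by
Konopelchenko and Magri~\cite{KM1,KM2}. Take a commutative associative
algebra with a basis $e_0=1,e_1,e_2,\dots$, and let its structure
constants depend on variables $x_1,x_2,\dots$, one for each basis element
other than the unit. With momenta $p_j$ conjugate to $x_j$, and $p_0=1$,
form the Hamiltonians
\begin{equation}
\label{fjk}
f_{jk}=-p_jp_k+\sum_l C_{jk}^{l}(x)\,p_l .
\end{equation}
The deformation is called coisotropic if the ideal
$J=\langle f_{jk}\rangle$ is closed under the Poisson bracket. We
normalize the bracket by $\{p_j,x_k\}=\delta_{jk}$ and identify functions
linear in the momenta with vector fields, so that their bracket is the
commutator. Coisotropic deformations are the solutions of the
\emph{central system}. It consists of the associativity conditions
\begin{equation}
\label{assoc}
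\sum_s C_{jk}^{s}C_{sl}^{m}=\sum_s C_{lk}^{s}C_{sj}^{m}
\end{equation}
and the coisotropy conditions
\begin{equation}
\label{coiso}
\begin{aligned}
\sum_s\big(&C_{sj}^{m}\partial_kC_{ln}^{s}+C_{sk}^{m}\partial_jC_{ln}^{s}
 +C_{ln}^{s}\partial_sC_{jk}^{m}\\
&-C_{sl}^{m}\partial_nC_{jk}^{s}-C_{sn}^{m}\partial_lC_{jk}^{s}
 -C_{jk}^{s}\partial_sC_{ln}^{m}\big)=0 .
\end{aligned}
\end{equation}
The same equations define the F-manifolds of Hertling and
Manin~\cite{HM1}; see~\cite{Kon}.

In~\cite{KM1,KM2} the dispersionless KP (dKP) hierarchy and several of
its relatives were obtained from this scheme, each from its own
infinite-dimensional algebra with structure constants of a special form.
For dKP it was shown that the structure constants come from a tau
function, and that~(\ref{assoc}) then turns into the dispersionless
Hirota equations. The scheme was later extended to algebraic varieties
and to families of hyperelliptic curves~\cite{KO1,KO2}. The Hirota
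equations are also known to imply WDVV-type equations in infinitely many
variables~\cite{BMRWZ}. The relation between coisotropic deformations and
the WDVV equations was raised as a question in~\cite{KM1,KM2}.

In this paper we show that the master equations themselves, together
with the gauge fields on their background, are the central system of a
\emph{finite-dimensional} algebra. We also show that they have a tau
function. We know of no earlier derivation of these equations from the
central system.

The algebra is suggested by the pair~(\ref{heavenly_lax}). Add two
variables $y,\tilde y$ with momenta $q,\tilde q$, and a third field
$q+\lambda\tilde q$. A covector annihilates the three fields for some
$\lambda\in\PP^1$ exactly when the matrix
\begin{equation}
\label{heavenly_matrix}
\begin{pmatrix}
p_3-\Theta_{12}p_1+\Theta_{11}p_2 & p_4-\Theta_{22}p_1+\Theta_{12}p_2 & q\\
p_1 & p_2 & \tilde q
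\end{pmatrix}
\end{equation}
has rank at most one. The minors of this matrix are quadratic in the
momenta and their brackets are cubic. Hence nothing is lost if all
products of four momenta are set to zero.

So, for $r\geq1$, let $I$ be the ideal generated by the $2\times2$ minors
of
\begin{equation}
\label{matrices}
\begin{pmatrix}p_1&p_2&q_1&\cdots&q_r\\
p_3&p_4&\tilde q_1&\cdots&\tilde q_r\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix}p_1&p_2&q_1&\cdots&q_r\\
p_2&p_3&\tilde q_1&\cdots&\tilde q_r\end{pmatrix}.
\end{equation}
We put $d=4$ in the first case and $d=3$ in the second. Let $\m$ be the
ideal generated by the $d+2r$ entries, and define
\begin{equation}
\label{algebra}
B=B_{d,r}=\C[p,q,\tilde q]/(I+\m^4).
\end{equation}
For $r=1$ the dimensions are $1+6+18+40=65$ and $1+5+12+22=40$.

The algebra $B$ is graded by the total degree, and also by the degree in
$q,\tilde q$, which we call the charge. Fix a basis consisting of $1$,
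the generators, and further elements homogeneous in both gradings. If
$e_j$ has degree $\nu_j$ and charge $c_j$, we give $p_j$ the weight
$(\nu_j,c_j)$ and $x_j$ the weight $(1-\nu_j,-c_j)$. A coisotropic
deformation of $B$ is a solution of the central system, holomorphic near
$x=0$, which equals the table of $B$ at $x=0$. We call it
\emph{homogeneous} if each $f_{jk}$ has weight $(\nu_j+\nu_k,c_j+c_k)$.
This is the quasihomogeneity familiar from Frobenius
manifolds~\cite{Dub}, imposed for two Euler fields. Nothing else is
assumed about the form of $C_{jk}^l$. Two deformations are
\emph{equivalent} if they differ by a change of variables which preserves
the origin and the weights.

By \emph{self-dual data of type $(d,r)$} we mean a germ of one of the
following holomorphic structures. For $d=4$ it is an oriented conformal
four-manifold with anti-self-dual Weyl tensor, and a vector bundle of
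rank $r$ with an anti-self-dual connection (an instanton). For $d=3$ it
is an Einstein--Weyl three-manifold, and a vector bundle of rank $r$ with
a solution of the Bogomolny equation on this background (a monopole). Our
results are the following.

\medskip
\noindent\textbf{(A)} \emph{Equivalence classes of homogeneous
coisotropic deformations of $B_{d,r}$ are in one-to-one correspondence
with isomorphism classes of self-dual data of type $(d,r)$.}

\medskip
\noindent\textbf{(B)} \emph{Each homogeneous coisotropic deformation of
$B_{d,r}$ is equivalent to one of the form}
\begin{equation}
\label{tau}
C_{jk}^{l}=\frac{\partial^3\cF}{\partial x_j\,\partial x_k\,\partial z_l},
\qquad \cF=\sum_l z_lF^l(x),
\end{equation}
\emph{where $z_l$ are auxiliary variables. For structure constants of
this form the coisotropy conditions follow from the associativity
conditions, and the latter are the WDVV equations for $\cF$ with the
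metric $\sum_l dx_l\,dz_l$.}

\medskip
Taking the trivial gauge field, we obtain a consequence which replaces
the list of examples by a general statement.

\medskip
\noindent\textbf{(C)} \emph{Take any integrable system covered by the
theorem of~\cite{CK} quoted above. Each holomorphic solution, near a
point where its characteristic quadric is nonsingular, defines a
coisotropic deformation of $B_{3,1}$ or $B_{4,1}$ which has a tau
function~(\ref{tau}). The deformation determines the Einstein--Weyl or
anti-self-dual structure of the solution up to isomorphism.}

\medskip
Statement (A) is proved in
sections~\ref{sec_generators}--\ref{sec_selfdual}, and (B) in
section~\ref{sec_tau}. Section~\ref{sec_examples} contains examples.

\section{Homogeneous deformations: reduction to the generators.}
\label{sec_generators}

We first remove the variables attached to the basis elements of degree
two and three. The idea that a structure generated in degree one can be
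rebuilt from the variables of degree one is taken from the construction
of Frobenius manifolds in~\cite{HM2}. Here there is no flat connection,
and we give a direct argument.

From now on $x=(x_i)$ and $p=(p_i)$ denote the $d+2r$ variables of degree
one and their momenta, and $Y$ is the germ of the space of $x$. The other
variables are denoted by $t_\alpha$ and their momenta by $p_\alpha$. We
write $e_\alpha=b_\alpha(e_i)$, where $b_\alpha$ is a polynomial of the
same degree and charge as $e_\alpha$. Let $\cO_Y$ and $\cO$ be the rings
of germs of functions of $x$ and of $(x,t)$. The first weight of $x_i$ is
zero and that of $t_\alpha$ is negative. Therefore, in a homogeneous
deformation, $\m^4\subset J$, and products of basis elements other than
the unit have no component along the unit.

Call an ideal $J_0\subset\cO_Y[p]$ an \emph{involutive family} if
\begin{itemize}
\item it is generated by homogeneous elements and closed under the
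bracket;
\item the quotient $\cO_Y[p]/J_0$ is a free $\cO_Y$-module;
\item at $x=0$ it reduces to $I+\m^4$.
\end{itemize}
By Nakayama's lemma such an ideal contains $\m^4$.

Let $J$ be a homogeneous coisotropic deformation. The quotient
$\cA=\cO[p_i,p_\alpha]/J$ is free over $\cO$ with basis $1,p_i,p_\alpha$.
By Nakayama's lemma it is generated as an algebra by the $p_i$. Thus
$\cA=\cO[p]/J'$, where $J'=J\cap\cO[p]$. The ideal $J'$ is closed under
the bracket, in which the $t_\alpha$ enter only as parameters. Setting
$t=0$ in $J'$ we get an involutive family $J_0$.

Every involutive family arises in this way. For $g\in\cO_Y[p]$ put
\begin{equation}
\label{shift}
g^{*}=g\Big(x+\sum_\alpha t_\alpha\der{b_\alpha}{p},\;p\Big),
\qquad w_\alpha=p_\alpha-b_\alpha(p).
\end{equation}
Here $g^*$ is understood as a Taylor series in $p$. The substitution is
the flow of the Hamiltonian $\sum t_\alpha b_\alpha(p)$. It preserves the
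weights, and
\begin{equation}
\label{shift_brackets}
\{g^*,\tilde g^*\}=\{g,\tilde g\}^*,\qquad
\{w_\alpha,g^*\}=0,\qquad \{w_\alpha,w_\beta\}=0 .
\end{equation}
The series may be truncated modulo $\m^4$, because brackets with
$w_\alpha$ and with elements of $\m$ preserve $\m^4$. Consequently the
ideal
\begin{equation}
\label{standard}
J^*=\langle\, \m^4,\ w_\alpha,\ g^*\ (g\in J_0)\,\rangle
\end{equation}
is closed under the bracket. The substitution~(\ref{shift}) is invertible
and does not change the terms of lowest degree in $p$. So the quotient by
$J^*$, filtered by the powers of $\m$, has the same graded pieces as the
quotient by $J_0$, with coefficients extended to $\cO$. It is therefore
free with basis $1,p_i,p_\alpha$. This means that $J^*$ is generated by a
table~(\ref{fjk}). It is a homogeneous coisotropic deformation of $B$,
and its involutive family is $J_0$.

It remains to show that any $J$ with the family $J_0$ is equivalent to
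$J^*$. The structure constants define a product of tangent vectors on the
space of $(x,t)$. We look for a map $\phi(x,t)$ into this space such that
\begin{equation}
\label{radial}
\sum_\alpha t_\alpha\der{\phi}{t_\alpha}
=\sum_\alpha t_\alpha\, b_\alpha\Big(\der{\phi}{x}\Big),
\qquad \phi(x,0)=(x,0),
\end{equation}
where the products on the right are taken at the point $\phi$. Let
$\phi^{(k)}$ be the part of $\phi$ of degree $k$ in $t$.
Equation~(\ref{radial}) expresses $k\phi^{(k)}$ through the parts of lower
degree, so there is a unique formal solution. By uniqueness it respects
the weights, and hence it is polynomial in $t$. Its Jacobian matrix at
the origin is the identity. We use $\phi$ as a change of variables. This
does not alter $J_0$, and in the new variables~(\ref{radial}) says that
\[
H=\sum_\alpha t_\alpha w_\alpha\in J .
\]

Since $J$ is closed under the bracket, $\delta=\{H,\cdot\}$ acts as a
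derivation on $\cA$. For $\varphi\in\cO_Y$ one has
\[
\delta t_\alpha=t_\alpha,\qquad \delta p_i=0,\qquad
\delta\varphi\in(t)\cA .
\]
The algebra $\cA$ is generated by the functions and the $p_i$, so $\delta$
acts on $(t)^k\cA/(t)^{k+1}\cA$ as multiplication by $k$. The
intersection of all the $(t)^k\cA$ is zero. It follows that $-1$ is not
an eigenvalue of $\delta$, and that $\delta$ is injective on $(t)\cA$.
But $\delta w_\alpha=-w_\alpha$, so $w_\alpha=0$ in $\cA$. For $g\in J_0$
the class of $g^*$ lies in $(t)\cA$ and $\delta g^*=0$, so $g^*=0$ in
$\cA$ as well. Thus $J^*\subset J$. The two quotients are free of the same
rank, and therefore $J=J^*$.

Finally, an equivalence of deformations preserves the subspace $t=0$ and
carries one involutive family to the other. Conversely, let two families
differ by a homogeneous change of $x$. Its differential at the origin
extends to an automorphism of $B$. Letting this automorphism act on $t$,
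we reduce to the case of equal families, which was just treated.

To sum up, \emph{restriction to $t=0$ identifies equivalence classes of
homogeneous coisotropic deformations with involutive families, taken up
to homogeneous changes of $x$. The inverse is given
by~(\ref{standard}).}

\section{Solution of the central system: matrices of rank one and Lax
distributions.}
\label{sec_lax}

The freeness of $\cO_Y[p]/J_0$ is what remains of the associativity
conditions, and we solve it first. Let $S=\C[p]$ and $R=S/I$, and let a
subscript denote the degree. We need some standard facts on rational
normal scrolls \cite[Appendix A2H]{Eis}. The ideal $I$ is prime, and its
syzygies are generated by linear ones. It defines a smooth scroll
$\Sigma$, embedded by a complete linear system. This scroll is the
projectivization of the bundle
\[
\cN_0=\cO(1)^{r+2}\quad(d=4),\qquad
\cN_0=\cO(2)\oplus\cO(1)^{r}\quad(d=3)
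\]
over $\PP^1$.

The quadrics in $J_0$ form a subbundle $W(x)\subset S_2$ with $W(0)=I_2$.
By Nakayama's lemma the cubics in $J_0$ are $W(x)S_1$. So $W(x)$ lies in
the subscheme $Z$ of the Grassmannian on which the multiplication
$W\otimes S_1\to S_3$ has rank at most $\dim I_3$. A tangent vector to $Z$
at $I_2$ is a linear map $I_2\to R_2$ which respects the linear syzygies.
It is thus a homomorphism $I\to R$ of degree zero, and it is determined
by the section of the normal bundle of $\Sigma$ which it induces.

The degrees of the summands of $\cN_0$ differ by at most one, so
$H^1(\PP^1,\operatorname{End}\cN_0)=0$. Together with
$H^1(\PP^1,T\PP^1)=0$ this gives $H^1(\Sigma,T\Sigma)=0$. Since also
$H^1(\Sigma,\cO_\Sigma)=0$, the normal and Euler sequences show that every
section of the normal bundle comes from $\mathfrak{gl}(S_1)$. Hence the
$GL(S_1)$-orbit of $I_2$ has the same tangent space as $Z$, and it
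coincides with $Z$ near $I_2$.

Choose a complement in $\mathfrak{gl}(S_1)$ to the Lie algebra of the
stabilizer of $I_2$, invariant under the charge grading. Then
$W(x)=\exp(\tau(x))I_2$ for a unique small holomorphic $\tau(x)$ with
values in this complement. By uniqueness, $\exp\tau(x)$ respects the
weights. We conclude that
\begin{equation}
\label{minors}
J_0=\langle\,2\times2\text{ minors of }X\,\rangle+\m^4 ,
\end{equation}
where $X$ is obtained from~(\ref{matrices}) by replacing the entries with
a frame of vector fields on $Y$ of the same charges. Conversely, for any
such frame the quotient by~(\ref{minors}) is free.

Let $M$ be the space of $x_1,\dots,x_d$. Denote the variables conjugate
to $q_a,\tilde q_a$ by $y_a,\tilde y_a$. They have charge $-1$, so $Y$ is
a germ of a vector bundle over $M$. There are no nonzero functions of
positive charge. A vector field of charge one is vertical and constant
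along the fibres. Hence, after a linear change of the fibre coordinates,
the last $r$ columns of $X$ are again $(q_a,\tilde q_a)$. A vector field
of charge zero is a vector field on $M$ plus a vertical field linear in
$y,\tilde y$.

We turn to the coisotropy conditions. Let $X_{0k}$ and $X_{1k}$ be the two
rows of $X$, and put
\[
h_k=X_{0k}+\lambda X_{1k},\qquad k=1,\dots,r+2 .
\]
These fields span a subbundle $\cH_\lambda\subset TY$ of rank $r+2$. The
zero set $\Gamma$ of the minors is the union of the annihilators of the
$\cH_\lambda$, $\lambda\in\PP^1$. Put $\cN=TY/\cH_\lambda$, and define
\[
\begin{aligned}
\sigma&:\cH_\lambda\to\cN, &\qquad \sigma(h_k)&=X_{1k},\\
T&:\Lambda^2\cH_\lambda\to\cN, &\qquad T(h_k,h_l)&=[h_k,h_l].
\end{aligned}
\]
The map $\sigma$ is onto, and the rank of $\cN$ is $d+r-2\geq2$.

The bracket of two minors is cubic, and the minors generate a prime
ideal. So~(\ref{minors}) is closed under the bracket if and only if the
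brackets of the minors vanish on $\Gamma$. Take a nonzero point
$\xi\in\cN^*$ of $\Gamma$ with finite $\lambda$, and put
$\eta_k=\xi(X_{1k})$. The minor of the columns $k,l$ equals
$h_kX_{1l}-h_lX_{1k}$. Its differential at $\xi$ is
$\eta_l\,dh_k-\eta_k\,dh_l$, with $\lambda$ kept fixed. These
differentials span all the combinations $\sum a_k\,dh_k$ with
$\sum a_k\eta_k=0$. Thus the brackets vanish at $\xi$ exactly when the
two-form $\xi\circ T$ vanishes on the kernel of $\xi\circ\sigma$. The
coisotropy conditions become
\begin{equation}
\label{wedge}
(\xi\circ T)\wedge(\xi\circ\sigma)=0\qquad\text{for all }\xi\in\cN^* .
\end{equation}

Let $T^m$ and $\sigma^m$ be the components in a basis of $\cN$. The
one-forms $\sigma^m$ are independent. By~(\ref{wedge}),
$T^m=\sigma^m\wedge f^m$ for some one-forms $f^m$, defined modulo
$\sigma^m$. Polarization of~(\ref{wedge}) gives
\[
\sigma^m\wedge\sigma^n\wedge(f^m-f^n)=0 .
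\]
So we can arrange that $f^1=f^2=f$. For $m\geq3$ the form $f^m-f$ lies
both in the span of $\sigma^m,\sigma^1$ and in that of
$\sigma^m,\sigma^2$, so it is a multiple of $\sigma^m$.
Hence~(\ref{wedge}) is equivalent to
\begin{equation}
\label{Tf}
T=\sigma\wedge f .
\end{equation}
Since $\sigma$ has rank at least two, $f$ is unique. It is therefore
holomorphic, and $f_k=f(h_k)$ has the same charge as $h_k$. Thus $f_k=0$
for $k\geq3$, while $f_1$ and $f_2$ do not depend on $y,\tilde y$.

Now consider on $Y\times\PP^1$ the vector fields
\begin{equation}
\label{Lk}
L_k=h_k+f_k\,\partial_\lambda ,
\end{equation}
and the distribution $\cD$ which they span. Modulo $\cH_\lambda$ and
$\partial_\lambda$, the commutator $[L_k,L_l]$ equals
$(T-\sigma\wedge f)(h_k,h_l)$. So~(\ref{Tf}) means that
\[
[L_k,L_l]\equiv\gamma_{kl}\,\partial_\lambda\pmod{\cD}
\]
for some functions $\gamma_{kl}$. If $k\geq3$ or $l\geq3$, then
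$\gamma_{kl}$ has positive charge and vanishes. The Jacobi identity for
$L_1,L_2,L_3$, taken modulo $\cH_\lambda$ and $\partial_\lambda$, now
reads $\gamma_{12}\,\sigma(h_3)=0$. As $\sigma(h_3)\neq0$, also
$\gamma_{12}=0$, and $\cD$ is integrable. Conversely, the integrability of
a distribution of the form~(\ref{Lk}) implies~(\ref{Tf}). The same
argument with the rows of $X$ interchanged applies near $\lambda=\infty$,
and by uniqueness the two distributions agree.

We have shown that \emph{the involutive families are the
ideals~(\ref{minors}) for which $\cH_\lambda$ lifts to an integrable
distribution $\cD$ of rank $r+2$ on $Y\times\PP^1$. The lift is unique.}
Fields of scrolls with such a Lax distribution are familiar in twistor
theory, as half-flat paraconformal structures~\cite{BE} and as involutive
$GL(2)$ and scroll structures~\cite{FK2,FK3}.

\section{Coisotropic deformations and self-duality: instantons and
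monopoles.}
\label{sec_selfdual}

We recall the twistor description of self-dual data. Let $M$ carry a
holomorphic conformal structure. For $d=3$ call a two-plane null if it is
tangent to the null cone. For $d=4$ call it null if it is totally
isotropic and belongs to the family selected by the orientation. The null
planes are parametrized by $M\times\PP^1$. A \emph{lift} is a holomorphic
distribution $\ell$ of rank two on $M\times\PP^1$ which projects, at each
point, onto the corresponding null plane. We use the following classical
results.
\begin{itemize}
\item For $d=4$ an integrable lift exists if and only if the Weyl tensor
is anti-self-dual, and it is then unique~\cite{Pen,AHS}. For $d=3$
integrable lifts correspond bijectively to Weyl connections satisfying
the Einstein--Weyl equation~\cite{Car,Hit}.
\item Fix an integrable lift and a vector bundle $E$ over $M$. Flat
partial connections along $\ell$ on the pull-back of $E$ correspond
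bijectively to instantons on $E$ if $d=4$, and to monopoles on $E$ if
$d=3$~\cite{Ward,AHS,Cal}.
\end{itemize}

The bundle $T(M\times\PP^1)/\ell$ has the natural flat partial connection
of the normal bundle of a foliation. On the lines $\{x\}\times\PP^1$ one
has $\ell\cong\cO(-1)^2$, so the determinant of the normal bundle has
degree four. A line bundle on $M\times\PP^1$ is determined by its degree.
Hence this determinant has a fourth root $\cL$ of degree one, unique up to
isomorphism, which inherits a flat partial connection. A bundle which is
trivial on the lines is pulled back from $M$. Tensoring with $\cL$, we see
that self-dual data are the same as the following objects:
\begin{enumerate}
\item[(i)] a conformal structure on $M$ with an integrable lift $\ell$;
\item[(ii)] a bundle $\cW$ on $M\times\PP^1$, isomorphic to $\cO(1)^r$ on
the lines, with a flat partial connection along $\ell$.
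\end{enumerate}

An involutive family produces such objects. The projections of
$X_{01},X_{11},X_{02},X_{12}$ to $M$ span $TM$. The minor formed from them
is a nondegenerate quadric in $T^*M$, whose null planes are spanned by the
projections of $h_1$ and $h_2$. Since $f_1$ and $f_2$ do not depend on
$y,\tilde y$, the distribution $\cD$ projects to an integrable lift
$\ell$.

Next, pull the vector bundle $Y$ back to $M\times\PP^1$ and divide it by
the subbundle $\cO(-1)^r$ spanned by $h_3,\dots,h_{r+2}$. The quotient
$\cW$ is $\cO(1)^r$ on the lines, with fibre coordinates
\[
\tilde y_a-\lambda y_a,\qquad a=1,\dots,r .
\]
The distribution $\cD$ is integrable and contains the fibres of the map
$Y\times\PP^1\to\cW$. So it descends to an integrable distribution of rank
two on $\cW$ which projects isomorphically onto $\ell$. It is invariant
under scaling of the fibres, so it is a flat linear partial connection.

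This construction depends only on $J_0$, and not on the choice of $X$.
Indeed, $\Sigma$ is not a quadric surface, so its ruling is its only
pencil of linear subspaces of codimension one. Thus $\Gamma$ determines
the family $\cH_\lambda$, and with it $\cD$.

Conversely, let (i) and (ii) be given. Let $Y\to M$ be the vector bundle
of rank $2r$ whose fibre consists of the sections of $\cW$ over the line.
Let $\cD$ be the preimage of the horizontal distribution under the
evaluation map $Y\times\PP^1\to\cW$. It is integrable, invariant under
scaling, and transverse to the lines. The kernel of the evaluation map is
spanned by the fields $q_a+\lambda\tilde q_a$, in suitable fibre
coordinates. So on each line there is an exact sequence
\[
0\to\cO(-1)^r\to\cD\to\cO(-1)^2\to0 .
\]
It follows that $\cD\otimes\cO(1)$ is trivial on the lines, and the two
generators of $\ell\otimes\cO(1)$ lift to sections of it. Taking the
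components of charge zero and projecting to $Y$, we obtain fields $h_1$
and $h_2$ linear in $\lambda$.

For $d=4$ their four coefficients, together with $q_a,\tilde q_a$, form a
frame. For $d=3$ we can choose the generators of $\ell$ so that
$X_{11}-X_{02}$ is vertical. Adding a combination of the fields
$q_a+\lambda\tilde q_a$ to $h_1$ removes the $\tilde q$-components of this
difference. Adding one to $h_2$ removes its $q$-components. In both cases
we arrive at a matrix $X$ of the required form. By
section~\ref{sec_lax}, the ideal~(\ref{minors}) is an involutive family,
once a constant linear change of coordinates has brought $X$ at the
origin to the form~(\ref{matrices}).

The two constructions respect isomorphisms and are inverse to each other.
For $Y$ is recovered from $\cW$ as its bundle of sections over the lines,
and $J_0$ is recovered from the projection $\cH_\lambda$ of $\cD$.
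Together with section~\ref{sec_generators} this proves (A).

We note that both features of the algebra~(\ref{algebra}) are needed. For
$r=0$ there is a single minor, and every conformal structure would give a
coisotropic deformation. If $\m^4$ were replaced by $\m^3$, the brackets
of the minors would lie in the ideal automatically.

\section{Self-dual coisotropic deformations: tau function and WDVV
equations.}
\label{sec_tau}

So far we have solved the associativity conditions first, and found the
self-duality equations in the coisotropy conditions. For dKP the opposite
order leads to the Hirota equations~\cite{KM1,KM2}. We now show that the
opposite order is possible here too.

We begin with the second half of (B). It consists of known properties of
the oriented associativity equations (see~\cite{Man} for the first of
them), and we include the short verification. In this paragraph the
indices run over the whole basis, and $x_0$ is the variable attached to
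the unit. Let $C_{jk}^l=F^l_{jk}$, where subscripts denote derivatives,
and assume~(\ref{assoc}). For a fixed $m$ and four indices $j,k,l,n$ put
\[
U_{jk|ln}=\sum_sF^s_{jk}F^m_{sln},\qquad V_n=\sum_sF^m_{sn}F^s_{jkl},
\]
and define $V_j,V_k,V_l$ in the same way. Then
\[
Z_{jkln}:=U_{jk|ln}+V_l+V_n
=\partial_n\Big(\sum_sF^s_{jk}F^m_{sl}\Big)+V_n .
\]
The first expression is symmetric in $l,n$, and by~(\ref{assoc}) the
second is symmetric in $j,k,l$. So $Z_{jkln}$ is totally symmetric. The
left side of~(\ref{coiso}) is $Z_{lnjk}-Z_{jkln}$, and hence it vanishes.
The WDVV equations for $\cF=\sum z_lF^l$ require that
\[
\sum_s\big(\cF_{abx_s}\cF_{z_scd}+\cF_{abz_s}\cF_{x_scd}\big)
\]
be symmetric in the four variables $a,b,c,d$. If two or more of them are
among the $z_l$, the sum is zero. If exactly one is, the requirement
is~(\ref{assoc}). If none is, the coefficient of $z_m$ in the sum is
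\[
U_{jk|ln}+U_{ln|jk}=2Z_{jkln}-V_j-V_k-V_l-V_n ,
\]
which is symmetric. Thus the central system, the associativity conditions
and the WDVV equations are all equivalent for structure constants of the
form~(\ref{tau}).

The main point is the existence of $\cF$. We construct it from solutions
of a linear system on $Y$, which are given by contour integrals as in the
Penrose transform~\cite{EPW}.

Let $K$ be the bundle of one-forms along the lines of $M\times\PP^1$. It
has degree $-2$, so an isomorphism $K\cong\cL^{-2}$ gives it a flat
partial connection. Pulled back to $Y\times\PP^1$, it has a flat partial
connection along $\cD$. Near a point $(0,\lambda_0)$, with $\lambda_0$
finite, we choose a complete set of first integrals
$\zeta,\chi_1,\dots,\chi_{d+r-2}$ of $\cD$ as follows. The functions
$\zeta,\chi_1,\dots,\chi_{d-2}$ are first integrals of $\ell$, with
$\zeta=\lambda$ and $\chi_i=0$ on the line over the origin. The remaining
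$\chi_i$ are the linear coordinates on $\cW$ in a parallel frame. We also
choose a nonvanishing parallel section $\rho\,d\zeta$ of $K$, independent
of $y,\tilde y$. The general parallel section is then
\[
\omega=\varphi(\zeta,\chi)\,\rho\,d\zeta ,
\]
with $\varphi$ arbitrary.

Consider local linear differential operators which take parallel sections
$\omega$ to sections of $K$. Such an operator is a combination of
derivatives of $\varphi$, with coefficients depending on the point of
$Y\times\PP^1$. If its order is $k$, its symbol is a section of the $k$-th
symmetric power of $T(Y\times\PP^1)/\cD$. Call the operator \emph{exact}
if it has the form $\omega\mapsto d(D\omega)$, where $D$ is a differential
operator with values in functions and $d$ is the differential along the
lines. The symbol of $d\circ D$ is the product of the symbol of $D$ and
the direction of the lines. In particular, the order of $d\circ D$ is one
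more than that of $D$, and no nonzero operator of order zero is exact.
Therefore, modulo exact operators, an operator of order $k$ has a
well-defined symbol in $\operatorname{Sym}^k\cN$. For $k\geq1$ this symbol
vanishes if and only if the operator is locally congruent to one of order
$k-1$.

A differential operator on $Y$ acts on sections of $K$ at fixed $\lambda$,
and so it defines an operator of this kind along the whole of $\PP^1$.
Take a second order operator on $Y$ whose symbol is a minor $Q$ of $X$.
Since $Q$ vanishes on $\Gamma$, its image in $\operatorname{Sym}^2\cN$ is
zero. The operator is thus locally congruent to first order operators,
whose symbols glue to a global section of $\cN$. On each line we have
\[
0\to\cO(-1)^{r+2}\to T_xY\otimes\cO\to\cN\to0 ,
\]
so this section comes from a vector field on $Y$. After subtracting this
vector field, the operator is locally congruent to multiplications by
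functions. They glue to a global function, which is independent of
$\lambda$, and we subtract it as well. The result is an operator
$\widehat Q$ on $Y$, with symbol $Q$, whose action on parallel sections is
locally exact.

Let $\varphi$ be a monomial of degree $k$ in $\chi$. Integrating over a
small circle around $\lambda_0$, we put
\begin{equation}
\label{penrose}
\psi(x)=\frac1{2\pi i}\oint\frac{\varphi(\chi)\,\rho\,d\zeta}{\zeta-\lambda_0}
=\rho\,\varphi(\chi)\Big|_{\zeta=\lambda_0}.
\end{equation}
The integrand is parallel near the circle, and the integral of an exact
form vanishes. Hence
\begin{equation}
\label{linear}
\widehat Q\psi=0\qquad\text{for all minors }Q .
\end{equation}
The function $\psi$ has a definite charge. Its Taylor series begins with a
nonzero multiple of $\varphi(d\chi)$, and at the origin the $d\chi_i$ form
a basis of the annihilator of $\cH_{\lambda_0}$. As $\lambda_0$ and
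$\varphi$ vary, these leading terms span the space generated by the powers
$\xi^k$, with $\xi$ in the fibre of $\Gamma$ over the origin. This space is
the annihilator of $I_k$, because a form vanishing on that fibre belongs
to $I$.

For $k\leq3$ the components of degree $k$ of the element
$\exp(\sum_i x_ie_i)$ of $B$ form a basis of the same annihilator. So for
every basis element $e_l$ there is a solution $\psi^l$ of~(\ref{linear}),
of charge $-c_l$, whose Taylor series begins with the $e_l$-component of
$\exp(\sum_i x_ie_i)$.

In the rest of this section $i,j,k$ label the basis elements of degree
one, $\alpha$ those of degree two and $\mu$ those of degree three. We take
the ratios $\psi^i/\psi^0$ as new coordinates $x_i$ on $Y$. This change is
homogeneous and tangent to the identity. The operator
$(\psi^0)^{-1}\widehat Q\circ\psi^0$ annihilates $1$ and all the $x_i$, so
it has no terms of order zero or one. Consequently the Hessians of the
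functions
\[
\Phi^\alpha=\psi^\alpha/\psi^0,\qquad \Psi^\mu=\psi^\mu/\psi^0
\]
are annihilated by all the quadrics in $J_0$. The Hessians of the
$\Phi^\alpha$ are independent at the origin, and their number is the
codimension of $W(x)$. So they form a basis of the annihilator of $W(x)$,
and there are unique homogeneous functions $G^\mu_\alpha(x)$ such that
\begin{equation}
\label{G}
\Psi^\mu_{ij}=\sum_\alpha G^\mu_\alpha\,\Phi^\alpha_{ij},
\qquad G^\mu_\alpha(0)=0 .
\end{equation}
Differentiating~(\ref{G}) in $x_k$ and using the symmetry of third
derivatives, we get
\begin{equation}
\label{hirota}
\sum_\alpha\Big(\Phi^\alpha_{ij}\,\der{G^\mu_\alpha}{x_k}
-\Phi^\alpha_{ik}\,\der{G^\mu_\alpha}{x_j}\Big)=0 .
\end{equation}

Now define
\begin{equation}
\label{prepotential}
\begin{aligned}
\cF={}&\tfrac12z_0x_0^2
+x_0\Big(\sum_iz_ix_i+\sum_\alpha z_\alpha t_\alpha+\sum_\mu z_\mu t_\mu\Big)\\
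&+\sum_\alpha z_\alpha\Phi^\alpha(x)
+\sum_{\mu,\alpha}z_\mu t_\alpha G^\mu_\alpha(x).
\end{aligned}
\end{equation}
The structure constants~(\ref{tau}) are homogeneous and have $p_0$ as the
unit. The other nonzero products are
\[
p_ip_j=\sum_\alpha\Phi^\alpha_{ij}\,p_\alpha
+\sum_{\mu,\alpha}t_\alpha
\frac{\partial^2G^\mu_\alpha}{\partial x_i\partial x_j}\,p_\mu,
\qquad
p_kp_\alpha=\sum_\mu\der{G^\mu_\alpha}{x_k}\,p_\mu .
\]
The only nontrivial associativity conditions are
$(p_ip_j)p_k=(p_ip_k)p_j$, and they are exactly~(\ref{hirota}). At the
origin $\Phi^\alpha_{ij}$ is the $e_\alpha$-component of $e_ie_j$, and
by~(\ref{G})
\[
\sum_\alpha\Phi^\alpha_{ij}(0)\,\der{G^\mu_\alpha}{x_k}(0)=\Psi^\mu_{ijk}(0)
\]
is the $e_\mu$-component of $e_ie_je_k$. The products $e_ie_j$ span the
part of $B$ of degree two, so the table at the origin is that of $B$.

Thus~(\ref{prepotential}) defines a homogeneous coisotropic deformation of
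$B$. At $t=0$ its quadratic relations are $W(x)$. An involutive family is
generated by its quadrics and $\m^4$, so the family of this deformation is
$J_0$. By section~\ref{sec_generators} it is equivalent to the deformation
we started from. This proves (B), and (C) follows from (A), (B) and the
theorem of~\cite{CK}.

Equations~(\ref{hirota}) play for the master equations the role which the
Hirota equations play for dKP. \emph{Every homogeneous solution
of~(\ref{hirota}) which has the table of $B_{d,r}$ at the origin defines
self-dual data of type $(d,r)$, and all self-dual data are obtained in
this way.} The conformal structure can be read off directly. The
$\Phi^\alpha$ of charge zero are functions on $M$, nine for $d=4$ and five
for $d=3$. The inverse metric is, up to a factor, the only symmetric
tensor $g^{ij}$ on $M$ with $\sum g^{ij}\Phi^\alpha_{ij}=0$ for all of
them.

\section{Examples and extensions: heavenly, dKP and d2DTL equations.}
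\label{sec_examples}

For many equations the matrix $X$ can be written down at once. Suppose
that the Lax pair has the form $\ell_k=\bar h_k+f_k\partial_\lambda$,
$k=1,2$, where $\bar h_1,\bar h_2$ span the null planes and both
$\bar h_k$ and $f_k$ are at most linear in $\lambda$. Take $r=1$ and
\begin{equation}
\label{recipe}
h_k=\bar h_k+f_k\,y\,\tilde q,\qquad h_3=q+\lambda\tilde q .
\end{equation}
In the coordinates $x_1,\dots,x_d$, $\lambda$, $\tilde y-\lambda y$, $y$
the fields~(\ref{Lk}) become $\ell_1$, $\ell_2$ and $\partial/\partial y$.
The last of them commutes with the other two, and this already fixes the
form $f$ in~(\ref{Tf}). So the minors generate an ideal closed under the
bracket if and only if $\ell_1,\ell_2$ span an integrable distribution.
The full table of multiplication is then given by~(\ref{standard}).

For the pair~(\ref{heavenly_lax}) this is the
matrix~(\ref{heavenly_matrix}). The coisotropy conditions say that the
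left side of~(\ref{heavenly}) depends only on $x_3$ and $x_4$, and such a
function can be absorbed into $\Theta$.

For dKP, with subscripts on $u$ denoting derivatives, we take
\[
\ell_1=\partial_2-2\lambda\partial_1+u_1\partial_\lambda,\qquad
\ell_2=\partial_3-\tfrac32u\,\partial_1-\tfrac32\lambda\partial_2
+\tfrac34u_2\,\partial_\lambda .
\]
Then
\[
[\ell_1,\ell_2]=-\tfrac32u_1\ell_1
+\Big(\tfrac34u_{22}-\big(u_3-\tfrac32uu_1\big)_1\Big)\partial_\lambda .
\]
So the dKP equation is the coisotropy condition for the minors of
\[
\begin{pmatrix}
p_2+u_1y\tilde q & p_3-\tfrac32up_1+\tfrac34u_2y\tilde q & q\\
-2p_1 & -\tfrac32p_2 & \tilde q
\end{pmatrix}.
\]

For the dispersionless two-dimensional Toda lattice (d2DTL) we take
\[
\ell_1=\partial_1-\lambda\partial_3+\theta_1\lambda\,\partial_\lambda,\qquad
\ell_2=e^\theta\partial_3+\lambda\partial_2
+(e^\theta)_3\lambda\,\partial_\lambda ,
\]
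so that
\[
[\ell_1,\ell_2]=\theta_1\ell_2
-\lambda^2\big(\theta_{12}+(e^\theta)_{33}\big)\partial_\lambda .
\]
The equation $\theta_{12}+(e^\theta)_{33}=0$ is the coisotropy condition
for the minors of
\[
\begin{pmatrix}
p_1 & e^\theta p_3 & q\\
-p_3+\theta_1y\tilde q & p_2+(e^\theta)_3y\tilde q & \tilde q
\end{pmatrix}.
\]
Column operations, which do not change the ideal, bring the last two
matrices to the second form in~(\ref{matrices}). In~\cite{KM2} these two
equations required different algebras, and d2DTL also required a modified
Poisson bracket. Here they are deformations of the same algebra $B_{3,1}$,
with the canonical bracket.

The construction of the deformation and of its tau function extends to
higher flows. Let $\Omega_1=\lambda$, and let
$\Omega_j=\lambda^j+O(\lambda^{j-2})$, $j=2,\dots,n$, with $n\geq4$, be the
polynomial Hamiltonians of a solution of the dKP hierarchy. On the space
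$Y$ of $x_1,\dots,x_n$ the covectors $\sum_j\Omega_j'(\lambda)\,dx_j$ span
a cone $\Gamma$ over a rational normal curve. The commuting fields
\[
\partial_j-\Omega_j'\,\partial_1+(\partial_1\Omega_j)\,\partial_\lambda,
\qquad j=2,\dots,n,
\]
span an integrable lift $\cD$ of the kernels of these covectors. The lift
is regular at $\lambda=\infty$. Indeed, by the zero curvature equations
the polynomial $\Omega_n'\,\partial_1\Omega_j-\Omega_j'\,\partial_1\Omega_n$
has degree at most $n-2$, so the lift of
$\partial_j-(\Omega_j'/\Omega_n')\,\partial_n$ has a bounded
$\partial_\lambda$-component there. The existence of $\cD$
gives~(\ref{Tf}), so the quadrics of $\Gamma$ and $\m^4$ generate an
involutive family. Sections~\ref{sec_generators} and~\ref{sec_tau} apply
to it with the charge omitted. The connection on $K$ now comes from a root
of the determinant of the normal bundle of $\cD$, which has degree $n+1$.
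Thus the first $n$ flows of the hierarchy give a coisotropic deformation,
with a tau function, of an algebra of dimension $6n-2$.

We end with the limits of these results. The classification (A) is local,
and it concerns homogeneous deformations only. Statement (C) does not
cover equations whose characteristic variety is not a quadric. The
function $\cF$ depends on the choice of the solutions $\psi^l$, and in the
dKP case it is not the tau function of the Hirota equations.

\end{document}
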